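\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{$G$--Harmonic Functions and the Optimal H\"older Exponent for
Nondivergence Elliptic Equations in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract. }{\small We study the best H\"older exponent
$\alpha(K)$ for the gradients of solutions of $\tr[a(x)D^2u]=0$ in the plane,
where $a$ is measurable with ellipticity ratio at most $K$. The sublinear
generator $G$ of these equations has a positive homogeneous harmonic function
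in a quadrant, of an explicit degree $1+\alpha_*(K)$. We prove that
$\alpha(K)=\alpha_*(K)$ for all $K$ in an interval $(1,K_0]$, and that
$\alpha(K)=3/K-24/K^2+O(K^{-5/2})$ as $K\to\infty$. For every $K$ we prove that
$\alpha_*(K)$ is the optimal exponent in Krylov's boundary gradient estimate.}
\medskip

\noindent\textbf{MSC 2020 Classification Numbers: }35B65, 35J15, 35J60, 30C62,
60G65

\section{Introduction}

Our aim is to determine how regular a solution of
\begin{equation}
\tr[a(x)D^2u(x)]=0,\qquad x\in\Omega\subset\mathbb{R}^2, \label{eq}
\end{equation}
has to be, when all we know of the measurable positive definite matrix $a(x)$
is that the ratio of its eigenvalues is at most $K>1$. We denote by $\alpha(K)$
the supremum of those $\alpha$ for which every such solution is locally
$C^{1,\alpha}$. Equivalently, $\alpha(K)$ is the best H\"older exponent of
$K$--quasiregular gradient mappings.

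Morrey's work \cite{Mo} of 1938 gives $\alpha(K)\geq1/K$. This is optimal for
general quasiregular mappings, but not for gradients. Baernstein and Kovalev
\cite{BK} raised it to about $1.37/K$ for large $K$. They also showed that the
Gilbarg--Serrin equation, whose exponent is about $3/K$, is not the worst case,
and they proposed a conjecture for $\alpha(K)$. Recently Hou and Zhu \cite{HZ}
improved the lower bound by refining the differential inequality for the
integral of the Jacobian over discs. Guerra \cite{Gu} lists the value of
$\alpha(K)$ as an open problem. To our knowledge it was not known for any
$K>1$, nor was its leading term for large $K$.

Our setting resembles the one in which Peng \cite{Pe} built
$G$--Brownian motion: all the admissible covariances are replaced by one
sublinear generator $G$, and every linear model is compared with the nonlinear
equation that dominates it. Here $G$ is one of Pucci's extremal operators
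\cite{Pu}. The positive homogeneous $G$--harmonic function of a quadrant has
degree $1+\alpha_*$, where $\alpha_*=\alpha_*(K)$ is the root in $(0,1)$ of
\begin{equation}
\frac{(1-\alpha)\sqrt K}{\sqrt{(K+\alpha)(1+K\alpha)}}\,
\arctan\sqrt{\frac{K+\alpha}{1+K\alpha}}=\arctan\sqrt K-\frac{\pi}{4}.
\label{star}
\end{equation}
Its odd extension solves an equation (\ref{eq}), so $\alpha(K)\leq\alpha_*(K)$.
We study the conjecture in the form that this homogeneous solution is the worst
one:
\begin{equation}
\alpha(K)=\alpha_*(K). \label{conj}
\end{equation}

We obtain three results. First, we settle the boundary version of the problem
for every $K$: the optimal exponent in Krylov's boundary gradient estimate
\cite{Kr} in the plane is exactly $\alpha_*(K)$ (Theorem \ref{Thm-bdry}).
Second, we prove an explicit interior lower bound for every $K$ which agrees
with $\alpha_*$ to two terms at infinity (Theorem \ref{Thm-large}). It gives
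\[
\alpha(K)=\frac3K-\frac{24}{K^2}+O(K^{-5/2}).
\]
Third, we prove the exact equality (\ref{conj}), with the endpoint regularity
$C^{1,\alpha_*}$, for all $K$ in an interval $(1,K_0]$ (Theorem
\ref{Thm-small}). We do not prove (\ref{conj}) for $K>K_0$, and we have not
computed $K_0$. Remark \ref{Rem-gap} shows the size of the gap that remains.

Several of our tools have a long history. Extremal barriers on cones go back to
Miller \cite{Mi}, and explicit planar formulas for them were given by Leoni
\cite{Le}, so we claim no novelty for the example. The boundary theorem uses a
mirror coupling (cf.\ \cite{LR}, \cite{IL}) and, as in \cite{AC}, takes a
solution of a reduced equation as the modulus of continuity. The lower bound
follows the weighted $L^2$ method of Cordes \cite{Co} (see also \cite{Ko}),
with the Hessian determinant in place of the Hessian norm. For $K$ near $1$ we
use the usual modulation of symmetry parameters and a persistence argument of
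the type found in \cite{Si}. The difficulty there is that the nodal lines of a
solution may bend, and turn from one scale to the next. We show that a solution
always loses more by doing so than it can gain.

The plan is the following. Section 2 sets up the framework, and Section 3
constructs the $G$--harmonic function of a quadrant. Section 4 treats the
boundary estimate, Section 5 the lower bound for all $K$, and Section 6 the
case of $K$ near $1$. Three inequalities needed in Section 6 are proved in the
Appendix.

\section{Uncertain coefficients: a general framework}

Let $\mathbb{S}_2$ be the space of symmetric $2\times2$ matrices, with
$A:B=\tr[AB]$ and $|A|^2=A:A$. We put $k=(K-1)/(K+1)$ and
\[
\Gamma=\{a\in\mathbb{S}_2:\ \tr a=2,\ a\geq(1-k)I\},\qquad
G(A)=\frac12\sup_{a\in\Gamma}a:A .
\]
The function $G$ is subadditive, positively homogeneous and invariant under
rotations. With $z(A)=(\frac12(A_{11}-A_{22}),A_{12})\in\mathbb{R}^2$, the
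eigenvalues of $A$ are $\frac12\tr A\pm|z(A)|$, and so
\begin{equation}
G(A)=\tfrac12\tr A+k|z(A)|. \label{G}
\end{equation}

\begin{definition}
A function $u\in W^{2,2}_{loc}(\Omega)$ is a $K$\textbf{--solution} if
$G(D^2u)\geq0$ and $G(-D^2u)\geq0$ a.e. It is $G$\textbf{--harmonic} if
$G(D^2u)=0$ a.e.
\end{definition}

Since $\Gamma$ is convex, the $K$--solutions are exactly the solutions of the
equations (\ref{eq}) with measurable $a:\Omega\to\Gamma$. By (\ref{G}) they are
also characterized by either of the inequalities
\begin{equation}
|\Delta u|\leq2k|z(D^2u)|,\qquad(\Delta u)^2\leq-Q\det D^2u,
\quad\text{where }Q=\frac{(K-1)^2}{K}. \label{cone}
\end{equation}
We will often use the identity $|A|^2=(\tr A)^2-2\det A$.

\begin{remark}
Let $B$ be the $G$--Brownian motion of \cite{Pe}. For a smooth entire
$K$--solution with bounded derivatives, the two inequalities of the definition
say that both $u(x+B_t)$ and $-u(x+B_t)$ are $G$--submartingales. Our proofs
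use only the generator $G$.
\end{remark}

We write $B_r$ for the disc of radius $r$ about the origin. The following facts
are classical.

\begin{lemma}
\label{Lem-basic}Let $u$ be a bounded $K$--solution in $B_1$ and let $r<1$.
\newline(i) $u\in C^1(B_1)$ and
$\|u\|_{W^{2,2}(B_r)}+\|u\|_{C^1(B_r)}\leq C(K,r)\|u\|_{L^\infty(B_1)}$.
\newline(ii) In $B_r$, $u$ is a uniform limit of smooth $K$--solutions. They
can be taken odd in $x_2$ if $u$ is odd in $x_2$.
\newline(iii) If $K-1$ is smaller than an absolute constant, then
$\|u\|_{W^{2,4}(B_r)}\leq C(r)\|u\|_{L^2(B_1)}$.
\end{lemma}

\begin{proof}
For (i) see \cite[Ch.~12]{GT}. For (ii), let $a_j$ be radial mollifications of
$a$, and solve $a_j:D^2u_j=0$ in $B_r$ with $u_j=u$ on $\partial B_r$.
Aleksandrov's maximum principle gives
$\|u_j-u\|_\infty\leq C\|(a_j-a):D^2u\|_{L^2(B_r)}\to0$. If $u$ is odd, we
choose $a$ invariant under the reflection, and then $u_j$ is odd by uniqueness.
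Part (iii) is the interior Calder\'on--Zygmund estimate \cite[Ch.~9]{GT}, whose
proof needs only that $a-I$ be small, combined with (ii).
\end{proof}

\section{The $G$--harmonic function of a quadrant}

The left side of (\ref{star}) decreases strictly from $\arctan\sqrt K$ to $0$
as $\alpha$ runs over $[0,1]$. Hence $\alpha_*$ is well defined, and
$\alpha_*\to1$ as $K\to1$. We put $\gamma=1+\alpha_*$.

\begin{lemma}
\label{Lem-U}There is a $K$--solution $U$ in $\mathbb{R}^2$, homogeneous of
degree $\gamma$ and odd in each variable, with the following properties.
\newline(i) In the closed first quadrant without the origin, $U$ is smooth and
$G$--harmonic, $\nabla U\neq0$, and $U$ is comparable to
$x_1x_2|x|^{\alpha_*-1}$.
\newline(ii) Let $F(\theta)=U(\cos\theta,\sin\theta)$, normalized by
$\int_0^{2\pi}F\sin2\theta\,d\theta=\pi$. Then $F\to\sin2\theta$ in
$C^\infty([0,\pi/2])$ as $K\to1$.
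\end{lemma}

\begin{proof}
We write $\alpha=\alpha_*$ and set
\[
\lambda=\sqrt{\frac{1+K\alpha}{K(K+\alpha)}},\qquad
\nu=\frac{(K+\alpha)\lambda}{1-\alpha},\qquad
X_1(t)=\cos\nu t,\quad X_2(t)=\lambda\sin\nu t .
\]
Then
\begin{equation}
(1-\alpha)X_1'=-(K+\alpha)X_2,\qquad K(1-\alpha)X_2'=(1+K\alpha)X_1 .
\label{ode}
\end{equation}
With $e=(\cos t,\sin t)$ and $e^\perp=(-\sin t,\cos t)$, let
\[
X=X_1e+X_2e^\perp,\qquad S=e\otimes e-Ke^\perp\otimes e^\perp,\qquad
P=SX/\alpha .
\]
We have
\begin{align*}
\alpha P'&=(X_1'+KX_2)e+(X_1-KX_2')e^\perp,\\
SX'&=(X_1'-X_2)e-K(X_2'+X_1)e^\perp,
\end{align*}
so (\ref{ode}) means that $P'=SX'$.

Define $t_0$ by $\nu t_0=\arctan(1/(\lambda\sqrt K))$. On $[-t_0,t_0]$ the
polar angle of $X(t)$ is $t+\arctan(\lambda\tan\nu t)$, which has a positive
derivative. At $t_0$ it equals $t_0+\arctan(1/\sqrt K)$, and this is $\pi/4$ by
(\ref{star}). We can therefore define $U$ on the sector $|\theta|\leq\pi/4$ by
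\[
U(\varrho X(t))=\frac{\varrho^\gamma}{\gamma}P\cdot X
=\frac{\varrho^\gamma}{\alpha\gamma}(X_1^2-KX_2^2),\qquad
\varrho>0,\ |t|\leq t_0 .
\]
Since $P'\cdot X=X'\cdot SX=\alpha P\cdot X'$, differentiation in $\varrho$ and
in $t$ gives $\nabla U=\varrho^\alpha P\neq0$. A second differentiation gives
$D^2U=\varrho^{\alpha-1}S$, and $G(S)=0$ by (\ref{G}). Moreover $U$ is positive
inside the sector and vanishes on its sides.

We rotate the sector onto the first quadrant, which proves (i), and extend $U$
by odd reflections. The extension is $C^1$, belongs to $W^{2,2}_{loc}$ and
satisfies (\ref{cone}). Finally, as $K\to1$ we have $\lambda\to1$ and
$\nu\to\infty$. In the variable $\sigma=\nu t$ we thus have
$X\to(\cos\sigma,\sin\sigma)$ and $P\cdot X\to\cos2\sigma$, with all
derivatives. This gives (ii).
\end{proof}

In particular,
\begin{equation}
\alpha(K)\leq\alpha_*(K)\qquad\text{for all }K>1. \label{upper}
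\end{equation}

\section{Mirror coupling and the boundary exponent}

In this section the points of the plane are written $(x,y)$. Consider two
diffusions with covariances in $\Gamma$, started at the same height. We can
change their clocks and couple them so that their heights remain equal. The
next lemma says that this can be done in such a way that their half-distance
and their common height form a process which is again dominated by $G$, with
the same $K$.

\begin{lemma}
\label{Lem-couple}Let $u$ be a smooth $K$--solution, let $\Psi$ be of class
$C^2$ and let $L\geq0$. At an interior local maximum of
\[
\Phi(\xi,\eta,y)=u(\xi+\eta,y)-u(\xi-\eta,y)-\Psi(\eta,y)-L\xi^2
\]
we have $G(D^2\Psi(\eta,y))\geq-2KL$.
\end{lemma}

\begin{proof}
For $d>0$, the matrix
\[
a_{b,d}=\begin{pmatrix}b^2+d^2&b\\ b&1\end{pmatrix}
\]
is a positive multiple of an element of $\Gamma$ if and only if
\[
b^2+d^2+1\leq(K^{1/2}+K^{-1/2})\,d .
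\]
This set of $(b,d)$ is a disc $\mathcal{D}$, symmetric under $b\mapsto-b$. We
choose $(b_\pm,d_\pm)\in\mathcal{D}$ with
$a_{b_\pm,d_\pm}:D^2u(\xi\pm\eta,y)=0$. Let $Z,Z'$ be independent standard
normal variables, and define a random vector $(\dot\xi,\dot\eta,\dot y)$ by
\[
\dot y=Z,\qquad\dot\xi\pm\dot\eta=b_\pm Z\pm d_\pm Z' .
\]
The covariance of $(\dot\xi\pm\dot\eta,\dot y)$ is $a_{b_\pm,d_\pm}$, and
$E[\dot\xi^2]\leq K$. The covariance of $(\dot\eta,\dot y)$ is $a_{b,d}$ with
\[
(b,d)=\tfrac12(b_+,d_+)+\tfrac12(-b_-,d_-)\in\mathcal{D}.
\]
So it equals $\vartheta a$ with $a\in\Gamma$ and $\vartheta\geq1/2$. We
evaluate the nonpositive quadratic form $D^2\Phi$ on
$(\dot\xi,\dot\eta,\dot y)$ and take expectations. The two terms containing $u$
vanish, and we obtain $2\vartheta G(D^2\Psi)\geq\vartheta a:D^2\Psi\geq-2KL$.
Since $2\vartheta\geq1$, the lemma follows.
\end{proof}

We can now use $U$ itself as a modulus of continuity. Let
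$B_1^+=B_1\cap\{y>0\}$.

\begin{theorem}
\label{Thm-bdry}Let $K>1$, and let $u\in W^{2,2}(B_1^+)$ be a $K$--solution
which vanishes on $\{y=0\}$. Then
\[
|\nabla u(w)-\nabla u(0)|\leq C(K)\|u\|_\infty|w|^{\alpha_*(K)},\qquad
w\in\overline{B_{1/2}^+}.
\]
The exponent cannot be increased, even for the restriction of $u_y$ to
$\{y=0\}$.
\end{theorem}

\begin{proof}
The last assertion follows by taking $u=U$. For the estimate we extend $u$
oddly in $y$ and assume $\|u\|_\infty\leq1$. By Lemma \ref{Lem-basic} we may
assume that $u$ is smooth.

Let $\delta=2/\gamma-1\in(0,1)$, and let $V$ be a positive multiple of $U$ so
small that $(1+\delta)V^\delta\leq1/2$ on $[0,1]^2$. We put
$\Psi=A(V-V^{1+\delta})\geq AV/2$. In $(0,1)^2$ we have $G(D^2V)=0$, so the
sublinearity of $G$ gives
\[
G(D^2\Psi)\leq-\tfrac12A\delta(1+\delta)(1-k)V^{\delta-1}|\nabla V|^2\leq-cA .
\]
In the last step we used that $V^{\delta-1}|\nabla V|^2$ is homogeneous of
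degree $0$ and that $\nabla V\neq0$.

We consider $\Phi$ on $\{|\xi|\leq\frac14,\ 0\leq\eta,y\leq\frac14\}$. Since
$u$ is Lipschitz and vanishes on $\{y=0\}$,
\[
|u(\xi+\eta,y)-u(\xi-\eta,y)|\leq C\min(\eta,y).
\]
Thus $\Phi\leq0$ if $\eta=0$ or $y=0$. For $L$ large, $\Phi\leq0$ if
$|\xi|=\frac14$. If $\eta=\frac14$ or $y=\frac14$, then $V\geq c\min(\eta,y)$,
so $\Phi\leq0$ there for $A$ large. We also take $cA>2KL$, and then Lemma
\ref{Lem-couple} excludes an interior maximum. Hence $\Phi\leq0$ everywhere.

We set $\xi=0$, divide by $\eta$ and let $\eta\to0$. The same argument applies
to $-u$, so $|u_x(0,y)|\leq C|y|^{\alpha_*}$ for $|y|\leq\frac14$. By
translation and scaling,
\[
|u_x(x,y)|\leq C|y|^{\alpha_*}\qquad\text{in }B_{1/8}.
\]

It remains to control $u_y$. By (\ref{cone}),
\[
|D^2u|^2\leq-(Q+2)\det D^2u=(Q+2)[(u_xu_{xy})_y-(u_xu_{yy})_x].
\]
We multiply by the square of a cutoff function, integrate by parts and apply
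the Cauchy--Schwarz inequality. For $r\leq1/16$ this gives
\[
\|D^2u\|_{L^2(B_r)}\leq C\sup_{B_{2r}}|u_x|\leq Cr^{\alpha_*}.
\]
By the Sobolev--Poincar\'e inequality, $u$ differs in $B_r$ from an affine
function by at most $Cr^\gamma$. Lemma \ref{Lem-basic}(i), applied to the
difference, bounds the oscillation of $\nabla u$ in $B_{r/2}$ by
$Cr^{\alpha_*}$.
\end{proof}

\begin{remark}
Suppose that a $K$--solution is affine on an open segment inside its domain.
Applying the theorem on each side, we see that the conjectured exponent
$\alpha_*(K)$ holds at each point of the segment, for every $K$.
\end{remark}

\section{A weighted inequality and the exponent for large $K$}

For $0<\alpha<1$ we put
\[
\Theta(\alpha)=\frac{\alpha(3+6\alpha-\alpha^2)}{(3-2\alpha-\alpha^2)^2}.
\]
This function increases from $0$ to $\infty$. We define $\underline\alpha(K)$
by $Q\,\Theta(\underline\alpha)=1$.

\begin{lemma}
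\label{Lem-Mellin}Let $w\in C_c^\infty(\mathbb{R}^2)$ with $w(0)=0$ and
$\nabla w(0)=0$. Then, for $0<\alpha<1$,
\[
-\int|x|^{-2\alpha}\det D^2w\,dx\leq\Theta(\alpha)\int|x|^{-2\alpha}(\Delta w)^2dx .
\]
\end{lemma}

\begin{proof}
We write $x=e^{s+i\theta}$ and $w=e^{(1+\alpha)s}v(s,\theta)$. In the polar
frame, $D^2w=e^{(\alpha-1)s}M[v]$, where
\begin{equation}
M[v]=\begin{pmatrix}
v_{ss}+(1+2\alpha)v_s+\alpha(1+\alpha)v&v_{s\theta}+\alpha v_\theta\\
v_{s\theta}+\alpha v_\theta&v_{\theta\theta}+v_s+(1+\alpha)v
\end{pmatrix}. \label{M}
\end{equation}
So we have to compare $-\iint\det M[v]\,ds\,d\theta$ with
$\iint(\tr M[v])^2ds\,d\theta$. The function $v$ vanishes for large $s$, and it
decays exponentially with all its derivatives as $s\to-\infty$. By Plancherel's
theorem it is enough to compare the two Hermitian forms on
$e^{i\xi s+in\theta}$. With $\sigma=1+\alpha+i\xi$, the symbol of $M$ is
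\[
\begin{pmatrix}\sigma(\sigma-1)&in(\sigma-1)\\ in(\sigma-1)&\sigma-n^2\end{pmatrix}.
\]
The first form has the symbol
\begin{align*}
d_n(\xi)&=n^2|\sigma-1|^2-\operatorname{Re}[\sigma(\sigma-1)(\bar\sigma-n^2)]\\
&=\alpha\,[(1+2\alpha)n^2-(1+\alpha)^2-\xi^2].
\end{align*}
The second has the symbol $|\sigma-n|^2|\sigma+n|^2\geq T_n^2$, where
$T_n=n^2-(1+\alpha)^2$. If $|n|\leq1$, then $d_n\leq0$. If $|n|\geq2$, then
$T_n\geq T_2>0$ and
\[
\frac{d_n(\xi)}{T_n^2}\leq\frac{\alpha(1+2\alpha)}{T_n}
+\frac{2\alpha^2(1+\alpha)^2}{T_n^2}\leq\frac{d_2(0)}{T_2^2}=\Theta(\alpha).
\]
\end{proof}

\begin{theorem}
\label{Thm-large}For every $K>1$ we have
$\underline\alpha(K)\leq\alpha(K)\leq\alpha_*(K)$. Consequently
\[
\alpha(K)=\frac3K-\frac{24}{K^2}+O(K^{-5/2})\qquad\text{as }K\to\infty .
\]
\end{theorem}

\begin{proof}
Let $\alpha<\underline\alpha$, and let $u$ be a smooth $K$--solution in $B_1$
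with $|u|\leq1$. We subtract from $u$ its tangent plane at $0$, and multiply by
a cutoff function which equals $1$ in $B_{1/2}$ and is supported in $B_{3/4}$.
Call the result $w$. By (\ref{cone}), Lemma \ref{Lem-basic}(i) and Lemma
\ref{Lem-Mellin}, the finite number $I=-\int|x|^{-2\alpha}\det D^2w$ satisfies
\[
I\leq\Theta(\alpha)\int|x|^{-2\alpha}(\Delta w)^2\leq\Theta(\alpha)(QI+C).
\]
Since $Q\Theta(\alpha)<1$, we get $I\leq C$, and then
$\int|x|^{-2\alpha}|D^2w|^2\leq C$. Thus $\int_{B_r}|D^2u|^2\leq Cr^{2\alpha}$
for $r\leq1/2$. The same holds around every interior point, so Morrey's lemma
gives an interior $C^{1,\alpha}$ estimate. By Lemma \ref{Lem-basic}(ii) it
extends to all $K$--solutions. With (\ref{upper}) this proves the first
assertion.

For the second we put $h=K^{-1/2}$ and $\alpha=th^2$. Equation (\ref{star}) and
the equation $Q\Theta(\alpha)=1$ are smooth in $(t,h)$ near $(3,0)$. They read,
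respectively,
\begin{align*}
\frac{\pi(1-th^2)}{2\sqrt{1+t}}-h&=\frac\pi4-h+O(h^3),\\
t(1-2h^2)(3+6th^2)&=9-12th^2+O(h^4).
\end{align*}
In both cases the implicit function theorem gives $t=3-24h^2+O(h^3)$.
\end{proof}

\begin{remark}
\label{Rem-gap}The two bounds are close for moderate $K$ as well. Their rounded
values are
\[
\begin{array}{c|ccc}
K&2&10&100\\ \hline
\underline\alpha(K)&0.615&0.197&0.0279\\
\alpha_*(K)&0.641&0.207&0.0281
\end{array}
\]
\end{remark}

\section{The exact exponent for $K$ near $1$}

\subsection{The linearized equation and its adjoint}

From now on $M$ denotes the operator (\ref{M}) with $\alpha=\alpha_*$. We work
on the cylinder $\mathcal{C}=\mathbb{R}\times\mathbb{T}$, where
$\mathbb{T}=\mathbb{R}/2\pi\mathbb{Z}$. The symbols $\oint$ and $\iint$ denote
integration over $\mathbb{T}$ and over $\mathcal{C}$. The multiples of $\pi/2$
are called the \emph{nodes}, and they cut $\mathbb{T}$ into four \emph{arcs}.

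Let $H=M[F]$, which is the Hessian of $U$ on the unit circle in the polar
frame, and let $\varsigma=\sgn F$. Then $G(\varsigma H)=0$. On each arc we let
$b(\theta)\in\Gamma$ be the matrix which attains the supremum defining
$G(\varsigma H)$, that is,
\begin{equation}
b:A=\tr A+2k\varsigma\,\frac{z(H)\cdot z(A)}{|z(H)|},\qquad b:H=0. \label{b}
\end{equation}
About each node, $F$ and $b_{12}$ are odd, while $b_{11}$ and $b_{22}$ are
even. In particular $b_{22}$ is Lipschitz on $\mathbb{T}$.

Let $\varepsilon>0$ be small. By Lemma \ref{Lem-U}(ii), for $K$ close enough to
$1$ we have, on each closed arc,
\begin{equation}
k+(2-\gamma)+\|F-\sin2\theta\|_{C^2}+\|b-I\|_{C^1}\leq\varepsilon .
\label{small}
\end{equation}
In particular $1\leq|z(H)|\leq3$. Until the end of Section 6.2, the constants
$C$ are independent of $K$ and $\varepsilon$.

We define
\[
m=\omega F,\qquad
\omega(\theta)=\frac1{b_{22}(\theta)}\exp\int_0^\theta\frac{2\alpha_*b_{12}}{b_{22}} .
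\]
The function $\omega$ is periodic, even about each node, and equal to
$1+O(\varepsilon)$. So $|m|$ is uniformly comparable to $\mu:=|\sin2\theta|$.

\begin{lemma}
\label{Lem-adj}If $\psi\in H^2(\mathcal{C})$ has compact support, then
$\iint m\,b:M[\psi]=0$.
\end{lemma}

\begin{proof}
The terms containing an $s$--derivative integrate to zero. The remaining ones
form the operator
$\mathcal{L}\psi=b_{22}\psi_{\theta\theta}+2\alpha_*b_{12}\psi_\theta
+\gamma(\alpha_*b_{11}+b_{22})\psi$. It is symmetric in
$L^2(\mathbb{T},\omega\,d\theta)$, and $\mathcal{L}F=b:H=0$.
\end{proof}

\subsection{Almost monotonicity of the amplitude}

For a function $f$ on $\mathcal{C}$ we put
\[
\|f\|_*^2=\iint\mu f^2+\int\Big(\oint|f|\Big)^2ds .
\]
Since $H^1(\mathbb{T})\subset L^\infty(\mathbb{T})$, we have
$\|f\|_{H^{-1}(\mathcal{C})}\leq C\|f\|_*$.

\begin{proposition}
\label{Prop-mono}There are absolute constants $\varepsilon_0>0$ and $C$ with
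the following property. Suppose that (\ref{small}) holds with
$\varepsilon\leq\varepsilon_0$, and that $v\in W^{2,4}_{loc}(\mathcal{C})$
satisfies:
\newline(a) for each $s_0$ there are $\rho_0>0$ and $\beta_0$ such that
\[
\|v/\rho_0-\sin2(\theta-\beta_0)\|_{W^{2,4}((s_0-2,s_0+2)\times\mathbb{T})}
\leq\varepsilon;
\]
(b) $v=\rho_\pm F(\theta-\beta_\pm)$ for $s$ near $\pm\infty$, with constants
$\rho_\pm>0$ and $\beta_\pm$;
\newline(c) $G(\pm M[v])\geq0$ a.e., except for $s$ in the union $\mathcal{E}$
of two unit intervals.
\newline Then $\rho_-\leq C\rho_+$.
\end{proposition}

\begin{proof}
\textbf{Step 1: modulation.} We write
$\hat f=\frac i\pi\oint fe^{-2i\theta}d\theta$. Thus $\hat F=1$, and the
functions $\sin2\theta$ and $\cos2\theta$ are sent to $1$ and $i$. By (a),
$\hat v(s)=e^{\ell(s)}$ for a complex valued $C^1$ function $\ell$ with
$|\ell'|\leq C\varepsilon$. Let $\tilde\ell$ be the convolution of $\ell$ with
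a fixed smooth probability density supported in $(-1,1)$. We define real
functions $\rho$, $\beta$ and $\psi$ by
\[
\tilde\ell=\log\rho-2i\beta,\qquad
v(s,\theta)=\rho(s)\,[F(y)+\psi(s,y)],\quad y=\theta-\beta(s).
\]
From here on we use the coordinates $(s,y)$. The functions $F$, $H$, $b$, $m$
and $\mu$ are evaluated at $y$, and $M[\psi]$, $\nabla\psi$, $D^2\psi$ and the
hat refer to these coordinates.

Let $p=\rho'/\rho$, $q=\beta'$ and $J=|p|+|q|+|p'|+|q'|$. By (b), the functions
$\ell'$, $J$ and $\psi$ have compact support, and
$\int p\,ds=\log(\rho_+/\rho_-)$. We have
\begin{equation}
\hat\psi=e^{\ell-\tilde\ell}-1,\qquad
|\ell-\tilde\ell|(s)+J(s)\leq C\int_{s-1}^{s+1}|\ell'|\leq C\varepsilon .
\label{J}
\end{equation}
It follows from (a), (\ref{small}) and (\ref{J}) that
\begin{equation}
\|\psi\|_{C^1(\mathcal{C})}+\sup_s\|\psi\|_{W^{2,4}((s,s+1)\times\mathbb{T})}
\leq C\varepsilon . \label{psi}
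\end{equation}

The derivative $\partial_s$ of $v$ corresponds to the operator
$\partial_s+p-q\partial_y$ acting on $F+\psi$. Inserting this in (\ref{M}), we
find
\begin{equation}
N:=\rho^{-1}M[v]-H=M[\psi]+E_1+E_2, \label{N}
\end{equation}
where
\[
E_1=\begin{pmatrix}
p'F-q'F'+(2\gamma-1)(pF-qF')&pF'-qF''\\ pF'-qF''&pF-qF'
\end{pmatrix}
\]
and $|E_2|\leq CJ(J+|\psi|+|\nabla\psi|+|D^2\psi|)$. We introduce the finite
quantities
\[
\mathcal{X}_0=\|\psi\|_{H^1}^2+\|\ell'\|_{L^2}^2,\qquad
\mathcal{X}=\mathcal{X}_0+\iint\mu|D^2\psi|^2,\qquad
\mathcal{Y}=\iint\mu|N|^4 .
\]
By (\ref{J}), $\sum_{j\in\mathbb{Z}}\sup_{[j,j+1]}J^2\leq C\mathcal{X}_0$.
Together with (\ref{psi}) this gives
\begin{equation}
\begin{gathered}
\iint|E_1|^2\leq C\mathcal{X}_0,\qquad
\iint|E_2|^2\leq C\varepsilon^2\mathcal{X}_0,\\
\iint\mu\,(|E_2|+|N|^2)\leq C\mathcal{X}.
\end{gathered}\label{E}
\end{equation}

\textbf{Step 2: the linear estimate.} Let $g=b:N$. We claim that
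\begin{equation}
\mathcal{X}\leq C\|g\|_*^2. \label{linear}
\end{equation}
We put $\sigma=p\sin2y-2q\cos2y$, so that $\hat\sigma=\tilde\ell'$, and
\[
f=\psi_{ss}+4\psi_s+4\psi+\psi_{yy}+\sigma_s+4\sigma .
\]
By (\ref{small}) and (\ref{N}), the difference $g-f$ equals
\[
\partial_s[(b_{11}-1)\psi_s+2b_{12}\psi_y]+\partial_y[(b_{22}-1)\psi_y]
\]
plus terms bounded by $C\varepsilon(|\psi|+|\nabla\psi|+J)+C|E_2|$. Hence
\[
\|f\|_{H^{-1}}^2\leq C\|g\|_*^2+C\varepsilon^2\mathcal{X}_0 .
\]

For $|n|\neq2$ we have $|(2+i\xi)^2-n^2|\geq c(1+\xi^2+n^2)$. So the part of
$\psi$ with angular frequencies $|n|\neq2$ has $H^1$ norm at most
$C\|f\|_{H^{-1}}$. For the frequencies $\pm2$, the function
$\zeta=\hat\psi'+\tilde\ell'$ satisfies $\zeta'+4\zeta=\hat f$, and so
$\|\zeta\|_{L^2}\leq C\|f\|_{H^{-1}}$. By (\ref{J}),
\[
\zeta=\ell'+\hat\psi\,(\ell'-\tilde\ell'),\qquad|\hat\psi|\leq C\varepsilon .
\]
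Therefore $\|\ell'\|_{L^2}\leq2\|\zeta\|_{L^2}$. Again by (\ref{J}),
$\|\hat\psi\|_{H^1}\leq C\|\ell'\|_{L^2}$. Altogether
$\mathcal{X}_0\leq C\|f\|_{H^{-1}}^2$, and thus $\mathcal{X}_0\leq C\|g\|_*^2$
for small $\varepsilon$.

Next, by (\ref{N}) and (\ref{E}),
$\|b:D^2\psi-g\|_{L^2}^2\leq C\mathcal{X}_0$. Inequality (\ref{A2}) of the
Appendix now gives (\ref{linear}).

\textbf{Step 3: the use of $G$.} For $s\notin\mathcal{E}$ we put
\[
W=2G(\varsigma(H+N)),\qquad R=W-\varsigma g,
\]
and we put $W=R=0$ for $s\in\mathcal{E}$. The function $W$ measures how far $v$
is from solving the same extremal equation as $F$. By (c), (\ref{G}) and
(\ref{b}), for $s\notin\mathcal{E}$,
\begin{gather*}
0\leq W\leq4k|z(H+N)|,\\
R=2k\Big(|z(H+N)|-\frac{z(H)\cdot z(H+N)}{|z(H)|}\Big).
\end{gather*}
Since $1\leq|z(H)|\leq3$, it follows that
\begin{equation}
0\leq W\leq C\varepsilon(1+|N|),\qquad0\leq R\leq C\varepsilon\min(|N|,|N|^2).
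\label{WR}
\end{equation}
We define the loss $\Lambda=\iint|m|W\geq0$, and we claim that
\begin{equation}
\mathcal{X}\leq C\varepsilon\Lambda+C. \label{key}
\end{equation}

Let $W_1=W\mathbf{1}_{\{|N|\leq1\}}$. By (\ref{WR}),
\begin{equation}
|g|\leq W_1+C\varepsilon\min(|N|,|N|^2)+C|N|\mathbf{1}_{\mathcal{E}}(s),
\qquad W_1\leq C\varepsilon . \label{g}
\end{equation}
By (\ref{J}) and (\ref{psi}), the last term in the bound for $|g|$ is bounded
in $L^4$ and in the norm $\|\cdot\|_*$. On each circle we apply (\ref{A1}) to
$W_1/\varepsilon$ and to $\min(|N|,|N|^2)$. With (\ref{E}) we obtain
\begin{equation}
\|g\|_*^2\leq C\varepsilon\Lambda+C\varepsilon^2(\mathcal{X}+\mathcal{Y})+C.
\label{gstar}
\end{equation}

To bound $\mathcal{Y}$, we put $T=|\psi|+|\nabla\psi|+J$. Then $T\leq1$, so
$\iint T^4\leq C\mathcal{X}$. By (\ref{N}),
\[
|N|\leq C(|D^2\psi|+T),\qquad
|\psi_{ss}+\psi_{yy}|\leq|g|+C\varepsilon|D^2\psi|+CT .
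\]
Hence (\ref{A3}) and then (\ref{g}) give
\[
\mathcal{Y}\leq C\iint\mu g^4+C\mathcal{X}
\leq C\Lambda+C\varepsilon^4\mathcal{Y}+C\mathcal{X}+C .
\]
Thus $\mathcal{Y}\leq C(\Lambda+\mathcal{X}+1)$. Inserting this in
(\ref{gstar}) and using (\ref{linear}), we get (\ref{key}).

\textbf{Step 4: testing with the adjoint solution.} In $m\,b:E_1$ the
coefficients of $q$ and $q'$ are odd in $y$, and the term in $p'$ has zero
integral in $s$. Therefore
\[
\iint m\,b:E_1=c_0\log\frac{\rho_+}{\rho_-},
\]
where
\[
c_0=\oint m\,[((2\gamma-1)b_{11}+b_{22})F+2b_{12}F']=4\pi+O(\varepsilon).
\]
For $s\notin\mathcal{E}$ we have $mg=|m|(W-R)$. By Lemma \ref{Lem-adj},
(\ref{E}), (\ref{WR}) and (\ref{key}),
\[
c_0\log\frac{\rho_+}{\rho_-}=\iint mg-\iint m\,b:E_2
\geq\Lambda-C\mathcal{X}-C\geq(1-C\varepsilon)\Lambda-C .
\]
For small $\varepsilon$ the right side is at least $-C$.
\end{proof}

\subsection{Persistence of the quadratic profile}

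We now show that hypothesis (a) holds at all small scales as soon as a solution
stops decaying faster than quadratically. We write
$\|u\|_r=\|u(r\,\cdot)\|_{L^2(B_1)}$.

\begin{lemma}
\label{Lem-persist}For each small $\varepsilon_1>0$ there are
$\tau\in(0,1/16)$ and $K_1>1$ with the following property. Let $K\leq K_1$, and
let $u$ be a bounded $K$--solution in $B_1$ with $u(0)=0$, $\nabla u(0)=0$ and
$\|u\|_{1/2}\geq\frac15\|u\|_1>0$. Then for each $r\leq\tau$ there is a nonzero
homogeneous harmonic quadratic $P_r$ such that
\begin{equation}
\|u(r\,\cdot)-P_r\|_{W^{2,4}(B_8)}\leq\varepsilon_1\|P_r\|_1 . \label{close}
\end{equation}
\end{lemma}

\begin{proof}
First let $h$ be harmonic, with $h(0)=0$, $\nabla h(0)=0$, $\|h\|_1\leq1$ and
$\|h\|_{1/2}\geq\frac15$. Let $P$ be its quadratic part. By orthogonality,
\[
\tfrac1{25}\leq\tfrac1{16}\|P\|_1^2+\tfrac1{64}(1-\|P\|_1^2),
\]
so $\|P\|_1^2\geq\frac12$. Also
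$\|h(r\,\cdot)-r^2P\|_{W^{2,4}(B_8)}\leq Cr^3$ for $r\leq1/16$. Hence there is
$\tau$, depending only on $\varepsilon_1$, such that $h$ satisfies
(\ref{close}) with $\varepsilon_1/2$ for all $r\leq\tau$.

Now take solutions $u_j$ as in the statement, with $K_j\to1$ and
$\|u_j\|_1=1$. By Lemma \ref{Lem-basic}(iii) and (\ref{cone}), they are bounded
in $W^{2,4}_{loc}$ and $\Delta u_j\to0$ in $L^4_{loc}$. So a subsequence
converges in $W^{2,4}_{loc}$ to a function $h$ as above. It follows that
(\ref{close}) holds for $\tau^2\leq r\leq\tau$ if $K_1$ is close enough to $1$.

Since $\|P_\tau\|_{1/2}=\frac14\|P_\tau\|_1$ and $\varepsilon_1$ is small,
(\ref{close}) with $r=\tau$ shows that $u(\tau\,\cdot)$ again satisfies the
hypotheses. We conclude by iteration.
\end{proof}

\begin{theorem}
\label{Thm-small}There is $K_0>1$ such that, for $1<K\leq K_0$, every bounded
$K$--solution in $B_1$ satisfies
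\[
\|u\|_{C^{1,\alpha_*(K)}(B_{1/2})}\leq C\|u\|_{L^\infty(B_1)}.
\]
In particular $\alpha(K)=\alpha_*(K)$ for $1<K\leq K_0$.
\end{theorem}

\begin{proof}
We take for $\varepsilon_1$ a sufficiently small multiple of $\varepsilon_0$.
We then take $K_0\leq K_1$ such that, for $K\leq K_0$, (\ref{small}) holds with
$\varepsilon_1$ and Lemma \ref{Lem-basic}(iii) applies.

Suppose first that $u$ satisfies the hypotheses of Lemma \ref{Lem-persist}, and
let $v(s,\theta)=e^{-\gamma s}u(e^{s+i\theta})$. By (\ref{close}), $v$
satisfies the inequality in (a), with $C\varepsilon_1$ on the right, at every
$s_0=\log r\leq\log\tau$. The corresponding $\rho_0$ is comparable to
$r^{-\gamma}\|u\|_r$.

Let $s_+=\log\tau$ and $s_-<s_+-10$, and let $(\rho_\pm,\beta_\pm)$ be the
parameters at $s_\pm$. We replace $v$ by $\rho_+F(\theta-\beta_+)$ for
$s\geq s_++1$ and by $\rho_-F(\theta-\beta_-)$ for $s\leq s_--1$. On
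$[s_+,s_++1]$ and on $[s_--1,s_-]$ we interpolate with a fixed cutoff function.
The new function satisfies (a) with $C\varepsilon_1\leq\varepsilon_0$, as well
as (b) and (c). Proposition \ref{Prop-mono} gives $\rho_-\leq C\rho_+$. Since
$s_-$ is arbitrary,
\begin{equation}
\|u\|_r\leq Cr^\gamma\|u\|_1,\qquad0<r\leq1. \label{decay}
\end{equation}

Now suppose only that $u(0)=0$ and $\nabla u(0)=0$. Let $j\geq0$ be the first
index with $\|u\|_{2^{-j-1}}\geq\frac15\|u\|_{2^{-j}}>0$, and let $j=\infty$ if
there is none. For $i\leq j$ we have
$\|u\|_{2^{-i}}\leq5^{-i}\|u\|_1\leq2^{-i\gamma}\|u\|_1$. If $j<\infty$, we
apply (\ref{decay}) to $u(2^{-j}\,\cdot)$. So (\ref{decay}) holds in all cases.

By Lemma \ref{Lem-basic}(iii) and scaling, (\ref{decay}) implies
$|\nabla u(x)|\leq C|x|^{\alpha_*}\|u\|_1$ in $B_{1/2}$. For a general solution
we apply this at each point of $B_{1/2}$, after subtracting the tangent plane
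and rescaling. This proves the estimate, and the last assertion follows from
(\ref{upper}).
\end{proof}

\section{Appendix: Three inequalities with the weight $|\sin2y|$}

We keep the notation of Section 6, with $\mu=|\sin2y|$.

\begin{proposition}
For each measurable $f\geq0$ on $\mathbb{T}$,
\begin{equation}
\Big(\oint f\Big)^2\leq C\oint\mu\,(f+f^4). \label{A1}
\end{equation}
If $\psi\in W^{2,4}(\mathcal{C})$ has compact support and (\ref{small}) holds
with $\varepsilon$ small, then
\begin{align}
\iint\mu|D^2\psi|^2&\leq C\|b:D^2\psi\|_*^2+C\|\psi\|_{H^1}^2,\label{A2}\\
\iint\mu|D^2\psi|^4&\leq C\iint\mu\,(|\psi_{ss}+\psi_{yy}|^4+|\nabla\psi|^4+\psi^4).
\label{A3}
\end{align}
\end{proposition}

\begin{proof}
Since the zeros of $\sin2y$ are simple, $|E|^2\leq C\int_E\mu$ for each
measurable $E\subset\mathbb{T}$. Therefore
\[
\Big(\int_0^1|\{f>t\}|\,dt\Big)^2\leq\int_0^1|\{f>t\}|^2dt\leq C\oint\mu f
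\]
and
\[
\int_1^\infty|\{f>t\}|\,dt\leq C\Big(\oint\mu f^4\Big)^{1/2}\int_1^\infty t^{-2}dt .
\]
These two bounds give (\ref{A1}).

For the other two inequalities we use a smooth partition of unity on
$\mathbb{T}$ by four functions, each supported within distance $\pi/3$ of a
node. Let $\phi$ be the product of $\psi$ with one of them. We place the node
at $y=0$ and regard $\phi$ as a function on $\mathbb{R}^2$. On its support,
$\mu$ is comparable to $|y|$. Since $|y|$ is a Muckenhoupt $A_4$ weight, the
weighted Calder\'on--Zygmund inequality \cite{CF} gives
$\iint|y||D^2\phi|^4\leq C\iint|y||\Delta\phi|^4$. Summing over the nodes, we
obtain (\ref{A3}).

To prove (\ref{A2}) we freeze the coefficients on each side of the node. Let
$A$ and $B$ be the limits of $b_{11}/b_{22}$ and $b_{12}/b_{22}$ as
$y\downarrow0$, and let
\[
f_0=\phi_{yy}+2B\sgn(y)\,\phi_{sy}+A\phi_{ss}.
\]
By (\ref{small}) and the parities of the entries of $b$,
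\[
|f_0|\leq C(|b:D^2\psi|+|\psi|+|\nabla\psi|)+C\varepsilon\mu|D^2\psi|.
\]
Hence
\begin{equation}
\|f_0\|_*^2\leq C\|b:D^2\psi\|_*^2+C\|\psi\|_{H^1}^2
+C\varepsilon^2\iint\mu|D^2\psi|^2. \label{f0}
\end{equation}
Integration by parts, first for smooth $\phi$ and then by density, gives
\[
-\iint|y|\det D^2\phi=\int\phi_s(s,0)^2ds .
\]
Since $|D^2\phi|^2=(\Delta\phi)^2-2\det D^2\phi$ and
$|\Delta\phi-f_0|\leq C\varepsilon|D^2\phi|$, it follows that
\begin{equation}
\iint|y||D^2\phi|^2\leq C\iint|y|f_0^2+C\int\phi_s(s,0)^2ds . \label{trace}
\end{equation}

It remains to estimate the last term. Let $\mathcal{F}$ be the Fourier
transform in $s$, and let $\kappa=\sqrt{A-B^2}$. We multiply
$\mathcal{F}f_0$ by $e^{-(\kappa|\xi|-iB\xi)|y|}$ and integrate by parts in
$y$ on each half-line. The interior terms vanish, the two terms in
$\partial_y\mathcal{F}\phi(\xi,0)$ cancel, and we obtain
\[
-2(\kappa|\xi|+iB\xi)\,\mathcal{F}\phi(\xi,0)
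=\int\mathcal{F}f_0(\xi,y)\,e^{-(\kappa|\xi|-iB\xi)|y|}dy .
\]
The multiplier $\xi/(\kappa|\xi|+iB\xi)$ is bounded. So for each
$\eta\in L^2(\mathbb{R})$ there is $\tilde\eta$, with
$\|\tilde\eta\|_{L^2}\leq C\|\eta\|_{L^2}$, such that
\[
\int\phi_s(s,0)\eta(s)\,ds
=\iint f_0(s,y)\,(\mathcal{P}_{\kappa|y|}\tilde\eta)(s-B|y|)\,ds\,dy ,
\]
where $\mathcal{P}_t$ is the Poisson semigroup. The point $(s-B|y|,\kappa|y|)$
lies in a fixed cone with vertex $(s,0)$. Hence the last factor is bounded, for
all $y$, by a constant times the Hardy--Littlewood maximal function of
$\tilde\eta$ at $s$. By the maximal theorem and duality,
\[
\int\phi_s(s,0)^2ds\leq C\int\Big(\int|f_0|\,dy\Big)^2ds\leq C\|f_0\|_*^2 .
\]
We insert this in (\ref{trace}), use (\ref{f0}) and sum over the nodes. For
small $\varepsilon$ the last term of (\ref{f0}) is absorbed on the left, and
(\ref{A2}) follows.
\end{proof}

\end{document}
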